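\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator*{\Av}{\mathbb{E}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkl}{\mathfrak{l}}
\newcommand{\fkr}{\mathfrak{r}}
\newcommand{\fks}{\mathfrak{s}}
\newcommand{\fkt}{\mathfrak{t}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkh}{\mathfrak{h}}
\newcommand{\fkz}{\mathfrak{z}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
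\newcommand{\rank}{\mathrm{rank}}
\newcommand{\veps}{\varepsilon}

\begin{document}
\title{Gauss sum formulas for characters of pattern groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diaconis and Thiem gave a closed formula for the supercharacters of an algebra group $1+\fkn$. We attach a supercharacter theory to each ideal $I$ of $\fkn$, the usual one being the case $I=\fkn$, and extend the formula to the finer theory with $I=\fkn^2$, in every characteristic. The same formula gives all irreducible characters when $\fkn^4=0$, and for pattern groups without $7$-chains. These three bounds are sharp. One step past any of them, and also for the irreducible characters of $U_n(\FF_q)$, every exponential sum is a character value up to a power of $q$, and evaluation is $\#\mathrm{P}$-hard.
\end{abstract}

\section{Introduction}

The irreducible characters of the unitriangular group $U_n(\FF_q)$ resist classification, but Andr\'e \cite{An} and Yan \cite{Ya} found that they can be grouped into supercharacters with simple values. Diaconis and Isaacs \cite{DI} carried this grouping over to every algebra group $G=1+\fkn$, expressing the supercharacters as sums over orbits. Diaconis and Thiem \cite[Theorems 5.1 and 6.1]{DT} then evaluated these sums. Each nonzero value is a power of $q$ times a root of unity, and it is found by solving linear equations. For the pattern group of a poset without $4$-chains, their formula gives the irreducible characters.

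Finer characters have been constructed since. Andr\'e and Nicol\'as \cite{AN} and Marberg \cite{Ma} split the supercharacters into smaller orthogonal characters. The values of these are again given by orbit sums, as are the values supplied by the orbit method when $\fkn^p=0$ and $p=\mathrm{char}(\FF_q)$ \cite{Sa}. In arbitrary characteristic, Nien and Wu \cite{NW} have recently classified the irreducible representations of the unipotent radicals of parabolic subgroups of $\mathrm{GL}_n(\FF_q)$ with four blocks.

This paper extends the Diaconis--Thiem formula to finer theories and finds where the extension must stop. For an ideal $I\subseteq\fkn$, we show that the sets
$$\{1+hxg\ \mid\ g,h\in G,\ hg\in 1+I\},\qquad x\in\fkn,$$
are the superclasses of a supercharacter theory. The theory gets finer as $I$ shrinks. It is the Diaconis--Isaacs theory for $I=\fkn$, and ordinary character theory for $I=0$. Our main result, Theorem \ref{Main}, is a formula of the shape
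\begin{equation}\label{Shape}
\chi(1+x)=\left\{\begin{array}{ll}\dfrac{\chi(1)}{q^{r/2}}\,\zeta, & \text{if explicit linear conditions hold,}\\[2mm] 0, & \text{otherwise.}\end{array}\right.
\end{equation}
Here $r$ is the rank of an explicit bilinear form and $\zeta$ is an explicit root of unity, and both are computed by linear algebra. The formula holds for every $q$, in each of the following cases.
\begin{enumerate}
\item[(1)] $G$ is any algebra group and $I\supseteq \fkn^2$. The case $I=\fkn$ is the theorem of \cite{DT}.
\item[(2)] $G$ is the pattern group of a poset with no $7$-chain, and $\chi$ is any irreducible character.
\item[(3)] $\fkn^4=0$, and $\chi$ is any irreducible character.
\end{enumerate}

One would most like a formula of this kind for all irreducible characters of all pattern groups, or at least of $U_n(\FF_q)$. Theorem \ref{Universal} shows that there is none: up to a power of $q$, every exponential sum over an affine variety is an irreducible character value of some $U_n(\FF_q)$. The same sums appear if we replace $\fkn^2$ by $\fkn^3$ in (1), $7$ by $8$ in (2), or $\fkn^4$ by $\fkn^5$ in (3). In each case (\ref{Shape}) fails and the values are $\#\mathrm P$-hard to compute. Related encodings of varieties in the \emph{class numbers} of pattern groups are due to Halasi and P\'alfy \cite{HP} (see also \cite{PS}). For hardness results on characters of symmetric groups, see \cite{IPP}.

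Section 2 fixes notation and recalls quadratic Gauss sums. Section 3 constructs the theory attached to an ideal. Section 4 isolates a hypothesis that covers (1)--(3) and parametrizes the superclasses under it. Section 5 proves the formula and gives examples, and Section 6 proves sharpness.

\section{Background}

Throughout, $q$ is a power of a prime $p$, and $\theta:\FF_q^+\to\CC^\times$ is a fixed nontrivial homomorphism. We write $\Av$ for the average over a finite set. If $\nu$ runs over the linear functionals on a finite $\FF_q$-vector space, then the functions $\theta\circ\nu$ form an orthonormal basis for the functions on that space. In particular, $\theta\circ\nu$ has average $0$ unless $\nu=0$.

\subsection{Algebra groups and pattern groups}

Let $\fkn$ be a finite dimensional nilpotent associative $\FF_q$-algebra, and let $G=1+\fkn$ be its \emph{algebra group}. Ideals are two-sided unless stated otherwise. We put $[x,y]=xy-yx$ and $x^g=g^{-1}xg$, and for $\lambda\in\fkn^*$ we define $\theta_\lambda:G\to\CC$ by
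$$\theta_\lambda(1+x)=\theta(\lambda(x)).$$
For a finite poset $\cP$, the matrix units $e_{ij}$ with $i<j$ in $\cP$ span a nilpotent algebra, whose algebra group is the \emph{pattern group} $U_\cP$. A \emph{$k$-chain} is a chain with $k$ elements. If $\cP$ is an $n$-chain, then $U_\cP=U_n(\FF_q)$.

A character \emph{lies over} an irreducible character $\vartheta$ of a subgroup if its restriction contains $\vartheta$. We use the Clifford correspondence \cite[Theorem 6.11]{Is} in the following form. If the subgroup is normal, then an irreducible character of the inertia group of $\vartheta$ that lies over $\vartheta$ induces to an irreducible character of the whole group, again lying over $\vartheta$.

\begin{lemma}\label{Inertia}
Let $\fkb$ be an ideal of a subalgebra $\fkt\subseteq\fkn$, and suppose $\lambda(\fkb^2)=0$. Then $\theta_\lambda$ restricts to a linear character of $1+\fkb$. The space $\fkh=\{y\in\fkt\mid\lambda([\fkb,y])=0\}$ is a subalgebra containing $\fkb$, and $1+\fkh$ is the inertia group of this character in $1+\fkt$.
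\end{lemma}
\begin{proof}
The first claim is immediate. An element $g=1+y$ fixes the character exactly when $\lambda(g^{-1}bg)=\lambda(b)$ for all $b\in\fkb$. Replacing $b$ by $gb$ turns this into $\lambda(by)=\lambda(yb)$. Thus $1+\fkh$ is the inertia group. Since it is a group and $\fkh$ is a subspace, $\fkh$ is a subalgebra.
\end{proof}

\subsection{Supercharacters}

Following \cite{DI}, a \emph{supercharacter theory} of $G$ consists of a partition of $G$ into \emph{superclasses}, one of which is $\{1\}$, and a partition of $\Irr(G)$ into the same number of blocks $X$, such that each $\sum_{\varphi\in X}\varphi(1)\varphi$ is constant on superclasses. We call any character proportional to one of these sums a \emph{supercharacter}.

Averaging over superclasses is the orthogonal projection onto the span of the supercharacters. It therefore sends an irreducible constituent $\varphi$ of a supercharacter $\chi$ to a multiple of $\chi$. Evaluating at $1$ identifies the multiple, so for a superclass $C$ and $z\in C$,
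\begin{equation}\label{Averaging}
\frac{\chi(z)}{\chi(1)}=\Av_{z'\in C}\frac{\varphi(z')}{\varphi(1)}.
\end{equation}

\subsection{Quadratic Gauss sums}\label{GaussSection}

The material here is classical (see \cite[Chapters 5 and 6]{LN}). Let $Q$ be a quadratic form and $\ell$ a linear form on a finite $\FF_q$-vector space $V$. Let $R$ be the radical and $r$ the rank of the bilinear form
$$\beta(v,w)=Q(v+w)-Q(v)-Q(w).$$
The map $v\mapsto\theta(Q(v)+\ell(v))$ is an additive character of $R$. Adapting a term from \cite{DT}, we say that $\ell$ \emph{meshes} with $Q$ if this character is trivial. For odd $q$ this means that $\ell(R)=0$.

Choose a complement $V'$ to $R$, and let $v_0\in V'$ be the unique vector with $\beta(v_0,w)=-\ell(w)$ for all $w\in V'$. Define a fourth root of unity $\veps$ as follows.
\begin{itemize}
\item If $q$ is odd, write $Q|_{V'}=d_1t_1^2+\cdots+d_rt_r^2$ in suitable coordinates, and put $\veps=\eta(d_1\cdots d_r)\gamma^r$. Here $\eta$ is the quadratic character and $\gamma=q^{-1/2}\sum_t\theta(t^2)$, so that $\gamma^2=\eta(-1)$.
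\item If $q$ is even, write $Q|_{V'}=\sum_{i=1}^{r/2}(c_is_i^2+s_it_i+d_it_i^2)$ in a symplectic basis, and put $\veps=(-1)^{\mathrm{Tr}(\sum c_id_i)}$, where $\mathrm{Tr}$ is the trace to $\FF_2$.
\end{itemize}

\begin{lemma}\label{Gauss}
The average of $\theta(Q(v)+\ell(v))$ over $V$ is $\veps\, q^{-r/2}\theta(-Q(v_0))$ if $\ell$ meshes with $Q$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
The average is the product of the averages over $R$ and $V'$, and the first of these is $1$ or $0$ according to whether $\ell$ meshes with $Q$. For $w\in V'$ we have $(Q+\ell)(v_0+w)=Q(w)-Q(v_0)$. It remains to see that $\sum_{w\in V'}\theta(Q(w))=\veps q^{r/2}$. For odd $q$, use $\sum_t\theta(dt^2)=\eta(d)\gamma q^{1/2}$. For even $q$, the form $cs^2+st+dt^2$ is equivalent to $st$ if $\mathrm{Tr}(cd)=0$, and to the norm form of $\FF_{q^2}$ otherwise. The corresponding sums are $q$ and $1-(q+1)=-q$.
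\end{proof}

\section{A supercharacter theory for each ideal}

This section interpolates between the Diaconis--Isaacs theory and ordinary character theory. Fix an ideal $I\subseteq\fkn$ and put $N=1+I$. The set
$$\Gamma_I=\{(h,g)\in G\times G\ \mid\ hg\in N\}$$
is a subgroup of $G\times G^{\mathrm{op}}$, and it acts on $\fkn$ by $x\mapsto hxg$. Let $O_I(x)$ be the orbit of $x$. Each element of $\Gamma_I$ is uniquely of the form $(ng^{-1},g)$ with $n\in N$, so for any function $f$ on $\fkn$,
\begin{equation}\label{OrbitAverage}
\Av_{y\in O_I(x)}f(y)=\Av_{g\in G}\ \Av_{n\in N}f(nx^g).
\end{equation}

For $\lambda\in\fkn^*$, define a left ideal and its algebra group by
$$\fkl_\lambda=\{y\in\fkn\ \mid\ \lambda(Iy)=0\},\qquad L_\lambda=1+\fkl_\lambda.$$
Then
\begin{equation}\label{Equivariance}
\theta_\lambda(nl)=\theta_\lambda(n)\theta_\lambda(l)\qquad\text{for $n\in N\cap L_\lambda$ and $l\in L_\lambda$.}
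\end{equation}
In particular, $\theta_\lambda$ is a linear character of $N\cap L_\lambda$.

\begin{theorem}\label{IdealTheory}
The sets $1+O_I(x)$ are the superclasses of a supercharacter theory of $G$. Up to scalars and repetitions, its supercharacters are the characters $\Ind_{L_\lambda}^G\psi$, where $\lambda\in\fkn^*$ and $\psi\in\Irr(L_\lambda)$ lies over $\theta_\lambda|_{N\cap L_\lambda}$.
\end{theorem}

\begin{proof}
Let $\cB$ be the space of functions on $G$ with $f(1+ny)=f(1+y)$ for all $n\in N$ and $y\in\fkn$. It is stable under conjugation. The class functions in $\cB$ form the space $\cA$ of functions that are constant on every set $1+O_I(x)$. The space $\cB$ is spanned by the functions
$$\phi_\lambda(1+y)=\Av_{n\in N}\theta(\lambda(ny))=\left\{\begin{array}{ll}\theta_\lambda(1+y), & \text{if $y\in\fkl_\lambda$,}\\ 0, & \text{otherwise.}\end{array}\right.$$
For a function $f$ on a subgroup of $G$, write $\widehat f=\sum_g f(g)g^{-1}\in\CC G$. Let $E_\lambda\in\CC[N\cap L_\lambda]$ be the idempotent of the linear character $\theta_\lambda$. It is a multiple of $\widehat{\phi_\lambda|_N}$, and (\ref{Equivariance}) gives $\widehat{\phi_\lambda}E_\lambda=\widehat{\phi_\lambda}$.

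In Steps 1 and 2 we fix $\lambda$ and $\psi$ as in the statement. We write $L=L_\lambda$, let $W$ be a unitary module affording $\psi$, and choose a unit vector $w\in E_\lambda W$.

\medskip\noindent\emph{Step 1. If $f\in\cA$, then $\widehat f$ acts by a scalar on $\CC G\otimes_{\CC L}W$.}
Write $\mu\sim\lambda$ if there is an $n\in N$ with $\mu(u)=\lambda(nu)$ for all $u\in I$. In this case $L_\mu=L$. If $\mu\not\sim\lambda$, then $\phi_\mu|_N$ and $\phi_\lambda|_N$ are averages of disjoint sets of additive characters of $I$, so they are orthogonal. In the regular representation, $E_\mu$ and $E_\lambda$ are then self-adjoint projections whose product has trace zero. Hence $E_\mu E_\lambda=0$.

Writing $f=\sum c_\mu\phi_\mu$, we obtain
$$\widehat fE_\lambda=\sum_\mu c_\mu\widehat{\phi_\mu}E_\mu E_\lambda=\sum_{\mu\sim\lambda}c_\mu\widehat{\phi_\mu}E_\lambda\in\CC L.$$
Since $E_\lambda\in\CC L$, it follows that $\widehat fE_\lambda=\widehat{f|_L}E_\lambda$. The element $\widehat{f|_L}$ is central in $\CC L$, so $1\otimes w$ is an eigenvector of $\widehat f$. This vector generates the induced module and $\widehat f$ is central in $\CC G$, which proves the claim.

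\medskip\noindent\emph{Step 2. The character $\Ind_L^G\psi$ lies in $\cA$.}
The function $m(l)=\langle lw,w\rangle$ on $L$ satisfies $m(nl)=\theta_\lambda(n)m(l)$ for $n\in N\cap L$. By (\ref{Equivariance}), the value of $m/\theta_\lambda$ at $1+y$ depends only on $y$ modulo $I\cap\fkl_\lambda$. So $m$ is a linear combination of functions $\theta_{\lambda+\nu}|_L$ with $\nu(I)=0$. For such $\nu$ we have $L_{\lambda+\nu}=L$, and therefore $m$, extended by zero, lies in $\cB$. The average of $m$ under conjugation by $L$ is $\psi/\psi(1)$. Its average under conjugation by $G$ is thus a nonzero multiple of $\Ind_L^G\psi$, and it lies in $\cA$.

\medskip\noindent\emph{Step 3. The characters in the statement span $\cA$.}
The space $\cA$ is spanned by the averages of the $\phi_\lambda$ under conjugation. Averaging first under $L_\lambda$ gives $\sum_{\psi\in\Irr(L_\lambda)}\langle\phi_\lambda,\psi\rangle_{L_\lambda}\psi$, extended by zero. The coefficient of $\psi$ is a multiple of $\psi(\widehat{\phi_\lambda})=\psi(\widehat{\phi_\lambda}E_\lambda)$, which vanishes unless $\psi$ lies over $\theta_\lambda|_{N\cap L_\lambda}$.

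\medskip
Now let $\chi$ and $\chi'$ be two of the induced characters. The element $\widehat{\chi'}$ acts on the irreducible module with character $\varphi$ by the scalar $|G|\langle\chi',\varphi\rangle/\varphi(1)$. By Steps 1 and 2, this scalar is the same for all constituents $\varphi$ of $\chi$. Taking $\chi'=\chi$ shows that $\chi$ is proportional to the sum of $\varphi(1)\varphi$ over its constituents. Taking $\chi'$ arbitrary, and then exchanging $\chi$ and $\chi'$, shows that their sets of constituents are equal or disjoint. By Step 3 there are $\dim\cA$ distinct such sets, and they cover $\Irr(G)$ because the regular character lies in $\cA$.
\end{proof}

We refer to these as the \emph{$I$-superclasses} and \emph{$I$-supercharacters}.

\medskip\noindent\textbf{Remarks.}
\begin{enumerate}
\item For $I=\fkn$ we must have $\psi=\theta_\lambda$, and we recover the construction of \cite{DI}. For $I=0$ we have $L_\lambda=G$, and we get the conjugacy classes and irreducible characters.
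\item Andrews \cite{Ad} also uses ideals to modify the two-sided action. His orbits give coarser theories of the subgroup attached to a one-sided ideal, whereas those above give finer theories of $G$.
\end{enumerate}

\section{Quadratic ideals and their orbits}

The proof in \cite{DT} rests on the fact that $(1+a)x(1+b)$ has degree two in the free parameters $a$ and $b$. For a general ideal these parameters are tied by the nonlinear condition $a+b+ab\in I$. This section removes the condition, without raising the degree, for a class of ideals.

Call an ideal $I$ \emph{quadratic} if there are ideals $\fkr$ and $\fks$ such that $K=I+\fkr+\fks$ satisfies
\begin{equation}\label{Quadratic}
\fkn^2\subseteq K,\qquad \fkr K=0,\qquad K\fks=0.
\end{equation}

\noindent\textbf{Examples.}
\begin{enumerate}
\item Every ideal $I\supseteq\fkn^2$ is quadratic, with $\fkr=\fks=0$.
\item Let $G=U_\cP$, so that $\fkn^2$ is spanned by the $e_{ik}$ with $i<j<k$ for some $j$. Among these matrix units, let $\fkr$ be spanned by those for which $k$ is not the bottom of a $3$-chain. Let $\fks$ be spanned by those for which $i$ is not the top of a $3$-chain. These are ideals, and $\fkr\fkn^2=\fkn^2\fks=0$. The remaining matrix units of $\fkn^2$ generate the ideal
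$$I_\cP=\langle e_{c_3c_5}\ \mid\ c_1<c_2<\cdots<c_7\text{ in }\cP\rangle\subseteq\fkn^2.$$
So $I_\cP$ is quadratic, with $K=\fkn^2$. It is zero if $\cP$ has no $7$-chain.
\item If $\fkn^4=0$, then $I=0$ is quadratic, with $\fkr=\fkn^2$ and $\fks=0$.
\end{enumerate}

Fix $I$, $\fkr$, $\fks$ and $K$ as in (\ref{Quadratic}), and consider the ideal $\tilde I=I+\fkr\fkn+\fkn\fks\subseteq K$. The space $K/\tilde I$ has a basis consisting of images of elements of $\fkr\cup\fks$. We may therefore choose linear maps $\rho:K\to\fkr$ and $\sigma:K\to\fks$ that vanish on $\tilde I$ and satisfy
$$y\equiv\rho(y)+\sigma(y)\pmod{\tilde I}\qquad\text{for all $y\in K$.}$$
If $I\supseteq\fkn^2$ and $\fkr=\fks=0$, then $\tilde I=I$ and $\rho=\sigma=0$. Define the vector space
$$V=\{(a,b)\in\fkn\times\fkn\ \mid\ a+b\in\tilde I\}.$$

\begin{lemma}\label{Parametrization}
For $x\in\fkn$, the map
$$(a,b)\longmapsto x+ax+xb+axb-\rho(ab)x-x\sigma(ab)$$
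sends $V$ onto $O_I(x)$, and all of its fibers have the same size.
\end{lemma}
\begin{proof}
We first check that $O_{\tilde I}(x)=O_I(x)$. Suppose $hg=1+u+\alpha+\alpha'$ with $u\in I$, $\alpha\in\fkr\fkn$ and $\alpha'\in\fkn\fks$. By (\ref{Quadratic}), $\alpha\fkn=\fkn\alpha'=0$. Hence $(h-\alpha)(g-\alpha')=1+u$ and $(h-\alpha)x(g-\alpha')=hxg$, as needed.

Next, for $a,b\in\fkn$ put $a'=a-\rho(ab)$ and $b'=b-\sigma(ab)$. Then $a'b'\equiv ab\pmod{\tilde I}$, so $a=a'+\rho(a'b')$ and $b=b'+\sigma(a'b')$. Thus $(a,b)\mapsto(a',b')$ is a permutation of $\fkn\times\fkn$. Moreover,
$$a'+b'+a'b'\equiv a+b+ab-\rho(ab)-\sigma(ab)\equiv a+b\pmod{\tilde I},$$
so $(a,b)\mapsto(1+a',1+b')$ is a bijection from $V$ to $\Gamma_{\tilde I}$. Finally, $\fkr\fkn^2=\fkn^2\fks=0$ gives
$$(1+a')x(1+b')=(1+a)x(1+b)-\rho(ab)x-x\sigma(ab).$$
The map in the statement is therefore a bijection $V\to\Gamma_{\tilde I}$ followed by the orbit map.
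\end{proof}

\section{The character formula}

This section constructs the supercharacters of a quadratic ideal explicitly and then evaluates them. We keep the notation of Section 4.

\subsection{The characters}

As in \cite{AN,Ma}, we descend through subalgebras defined by bilinear forms attached to $\lambda$. Because of (\ref{Quadratic}), a fixed number of steps is enough. For $\lambda\in\fkn^*$, let
\begin{align*}
\fkt&=\{y\in\fkn\ \mid\ \lambda(Iy)=\lambda([\fks,y])=0\}, & \fkb&=\fkt\cap K,\\
\fkh&=\{y\in\fkt\ \mid\ \lambda([\fkb,y])=0\}, & \fkz&=\{y\in\fkh\ \mid\ \lambda([\fkh,y])=0\},
\end{align*}
and put $T=1+\fkt$, $B=1+\fkb$, $H=1+\fkh$ and $Z=1+\fkz$.

\begin{lemma}\label{Chain} With this notation,
\begin{enumerate}
\item[(a)] $\fkb=\{y\in K\mid\lambda(Ky)=0\}$, and $\fks\subseteq\fkb\subseteq\fkz\subseteq\fkh\subseteq\fkt$ are subalgebras.
\item[(b)] $T$ is the inertia group of $\theta_\lambda|_{1+\fks}$ in $L_\lambda$, and $H$ is the inertia group of $\theta_\lambda|_B$ in $T$.
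\item[(c)] The linear character $\theta_\lambda|_B$ has $[Z:B]$ extensions $\omega$ to linear characters of $Z$. For each of them, $\psi_\omega=[H:Z]^{-1/2}\,\Ind_Z^H\omega$ is an irreducible character of $H$, and its restriction to $B$ is a multiple of $\theta_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in K$ we have $\fkr y=y\fks=0$, so $Ky=Iy+[\fks,y]$. This gives the description of $\fkb$, and with it $\fks\subseteq\fkb$ and $\lambda(\fkb^2)=0$. Apply Lemma \ref{Inertia} to the ideal $\fks$ of $\fkl_\lambda$, and then to the ideal $\fkb$ of $\fkt$. This proves (b), and shows that $\fkt$ and $\fkh$ are subalgebras with $\fkb\subseteq\fkh$. Hence $\fkb\subseteq\fkz$, and $\fkz$ is a subalgebra because $\fkt^2\subseteq\fkt\cap K=\fkb$.

For (c), let $g=1+y$ and $g'=1+y'$ lie in $H$. Their commutator is
$$(g'g)^{-1}gg'=1+(g'g)^{-1}[y,y']\in B,\qquad\text{where}\quad (g'g)^{-1}\in 1-y-y'+K.$$
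Since $yy'$ and $y'y$ lie in $\fkb$, the functional $\lambda$ vanishes on $K[y,y']$, on $y[y,y']=[y,yy']$, and on $y'[y,y']=[y'y,y']$. Therefore
$$\theta_\lambda\big((g'g)^{-1}gg'\big)=\theta(\lambda([y,y'])).$$
Let $B_0$ be the kernel of $\theta_\lambda|_B$, which is normal in $H$. The last equation shows that $Z/B_0$ is the center of $H/B_0$. In particular it is abelian, which gives the extensions $\omega$.

Let $\psi\in\Irr(H)$ lie over $\omega$, so that $\psi|_Z=\psi(1)\omega$. Any $g\in H\setminus Z$ is conjugate to $gb$ for some $b\in B$ with $\theta_\lambda(b)\neq1$. Then $\psi(g)=\theta_\lambda(b)\psi(g)$, so $\psi(g)=0$. Now $\langle\psi,\psi\rangle=1$ forces $\psi(1)^2=[H:Z]$, and so $\psi=\psi_\omega$.
\end{proof}

Define
$$\chi^{\lambda,\omega}=\Ind_H^G\psi_\omega,\qquad\text{of degree $q^d$, where}\quad d=\dim\fkn-\tfrac12(\dim\fkh+\dim\fkz).$$

\begin{proposition}\label{AllCharacters}
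Up to scalars and repetitions, the $\chi^{\lambda,\omega}$ are exactly the $I$-supercharacters of $G$. If $I=0$, then they are exactly the irreducible characters of $G$.
\end{proposition}
\begin{proof}
Write $L=L_\lambda$. By Lemma \ref{Chain} and two uses of the Clifford correspondence, first from $H$ to $T$ and then from $T$ to $L$, the character $\psi=\Ind_H^{L}\psi_\omega$ is irreducible. By Mackey's formula, $\psi|_{N\cap L}$ contains the character induced from $\psi_\omega|_{N\cap H}$. Since $N\cap H\subseteq B$, this restriction of $\psi_\omega$ is a multiple of $\theta_\lambda$. By Frobenius reciprocity, $\psi$ lies over $\theta_\lambda|_{N\cap L}$. Theorem \ref{IdealTheory} now shows that $\chi^{\lambda,\omega}=\Ind_L^G\psi$ is an $I$-supercharacter. If $I=0$, then $L=G$ and $\chi^{\lambda,\omega}=\psi$ is irreducible.

It remains to show that every $\varphi\in\Irr(G)$ is a constituent of some $\chi^{\lambda,\omega}$. Apply Theorem \ref{IdealTheory} with $K$ in place of $I$. In view of Lemma \ref{Chain}(a), it shows that $\varphi$ lies over $\theta_\lambda|_B$ for some $\lambda$. Since $\Ind_B^Z\theta_\lambda$ is the sum of the extensions $\omega$, the character $\varphi$ occurs in some $\Ind_Z^G\omega$, which is a multiple of $\chi^{\lambda,\omega}$.
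\end{proof}

\subsection{The formula}

Suppose $x\in\fkz+K$. Choose $x_0\in\fkz$ with $x-x_0\in K$, and define $\mu\in\fkn^*$ by $\mu(y)=\lambda((1+x_0)^{-1}y)$. Define a linear form and a quadratic form on $V$ by
\begin{equation}\label{Forms}
\ell(a,b)=\mu(ax+xb),\qquad Q(a,b)=\mu\big(axb-\rho(ab)x-x\sigma(ab)\big).
\end{equation}
Let $r$, $v_0$ and $\veps$ be attached to $Q$ and $\ell$ as in Section \ref{GaussSection}.

\begin{theorem}\label{Main}
Let $G=1+\fkn$ be an algebra group over any finite field $\FF_q$, and let $I$ be a quadratic ideal, for instance $I=\fkn^2$. Then the $I$-supercharacters of $G$ are given by
$$\chi^{\lambda,\omega}(1+x)=\left\{\begin{array}{ll}
\veps\, q^{\,d-r/2}\,\omega(1+x_0)\,\theta\big(\mu(x-x_0)-Q(v_0)\big), & \text{if $x\in\fkz+K$ and $\ell$ meshes with $Q$,}\\[1mm]
0, & \text{otherwise.}\end{array}\right.$$
\end{theorem}
\begin{proof}
Let $\omega^\circ$ denote $\omega$ extended by zero to $G$. Since $\chi^{\lambda,\omega}$ is a multiple of $\Ind_Z^G\omega$,
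\begin{equation}\label{InducedSum}
\chi^{\lambda,\omega}(1+x)=q^d\Av_{g\in G}\omega^\circ(1+x^g).
\end{equation}
Every $x^g$ lies in $x+K$, so the value is zero unless $x\in\fkz+K$. Assume that $x\in\fkz+K$, and put $z_0=1+x_0$.

Let $y\in x_0+K$. The conditions $y\in\fkz$, $y\in\fkt$ and $y-x_0\in\fkb$ are equivalent. When they hold, $1+y=z_0\big(1+z_0^{-1}(y-x_0)\big)$, and the second factor lies in $B$. Writing $\mathbf 1_\fkt$ for the indicator function of $\fkt$, we get
\begin{equation}\label{OnCoset}
\omega^\circ(1+y)=\omega(z_0)\,\theta(-\mu(x_0))\,\theta(\mu(y))\,\mathbf 1_\fkt(y).
\end{equation}

We now express $\mathbf 1_\fkt$ as an average. For $u\in I$ and $s\in\fks$, the relation $K\fks=0$ gives
$$(1+u)(1+s)y(1+s)^{-1}=y+uy+[s,y].$$
We have $\mu(uy)=\lambda((z_0^{-1}u)y)$. Also $z_0^{-1}y-yz_0^{-1}$ lies in $K$, so it annihilates $s$, and $\mu([s,y])=\lambda([z_0^{-1}s,y])$. Multiplication by $z_0^{-1}$ permutes both $I$ and $\fks$. So the linear form $(u,s)\mapsto\mu(uy+[s,y])$ is zero exactly when $y\in\fkt$, and
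\begin{equation}\label{Indicator}
\theta(\mu(y))\,\mathbf 1_\fkt(y)=\Av_{u\in I}\ \Av_{s\in\fks}\theta\Big(\mu\big((1+u)(1+s)y(1+s)^{-1}\big)\Big).
\end{equation}

Substitute (\ref{OnCoset}) and (\ref{Indicator}), with $y=x^g$, into (\ref{InducedSum}). Conjugation by $1+s$ is absorbed into the average over $g$. By (\ref{OrbitAverage}) and then Lemma \ref{Parametrization},
\begin{align*}
\chi^{\lambda,\omega}(1+x)&=q^d\,\omega(z_0)\,\theta(-\mu(x_0))\Av_{y\in O_I(x)}\theta(\mu(y))\\
&=q^d\,\omega(z_0)\,\theta(\mu(x-x_0))\Av_{v\in V}\theta\big(Q(v)+\ell(v)\big).
\end{align*}
Lemma \ref{Gauss} completes the proof.
\end{proof}

By Proposition \ref{AllCharacters} and Examples 2 and 3 of Section 4, we obtain the following.

\begin{corollary}\label{Irreducibles}
Suppose that $G=U_\cP$ for a poset $\cP$ with no $7$-chain, or that $\fkn^4=0$. Then for every $q$, Theorem \ref{Main} with $I=0$ gives the full character table of $G$. In particular, every nonzero irreducible character value is a root of unity times a power of $\sqrt q$.
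\end{corollary}

This applies, for example, to the unipotent radical of any parabolic subgroup of $\mathrm{GL}_n(\FF_q)$ with at most six blocks.

\medskip\noindent\textbf{Remark.} The group $Z/B\cong\fkz/\fkb$ is elementary abelian. If $z_1,\ldots,z_m\in Z$ lift an $\FF_p$-basis, then choosing $\omega$ amounts to choosing a $p$th root $\omega(z_i)$ of $\theta_\lambda(z_i^p)$ for each $i$. Meshing can be tested on an $\FF_p$-basis of the radical, and the remaining ingredients come from Gaussian elimination. So for fixed $q$, given the structure constants of $\fkn$ and the ideals in (\ref{Quadratic}), the formula can be evaluated in time polynomial in $\dim\fkn$.

\subsection{Examples}

\subsubsection*{Example 1: The Diaconis--Thiem formula}

Take $I=\fkn$ and $\fkr=\fks=0$. Then $\fkb=\fkz=\fkh=\fkt=\{y\mid\lambda(\fkn y)=0\}$. Thus $\omega=\theta_\lambda$, $d$ is the corank of $\lambda$ in the sense of \cite{DT}, and we may take $x_0=0$. In coordinates on $V=\fkn\times\fkn$, write
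$$Q(a,b)=\lambda(axb)=a^{\mathsf T}Mb,\qquad \ell(a,b)=a\cdot\mathbf a+b\cdot\mathbf b.$$
The radical is $\ker M^{\mathsf T}\times\ker M$. So $\ell$ meshes with $Q$ exactly when $Mb_0=-\mathbf a$ has a solution and $\mathbf b$ is perpendicular to $\ker M$. In that case $r=2\,\rank(M)$, $\veps=1$ and $-Q(v_0)=b_0\cdot\mathbf b$, and the value is
$$q^{\,d-\rank(M)}\,\theta(\lambda(x)+b_0\cdot\mathbf b).$$
This is \cite[Theorems 5.1 and 6.1]{DT}, up to the complex conjugation in the conventions used there.

\subsubsection*{Example 2: Unitriangular groups}

The gain in passing from $\fkn$ to $\fkn^2$ can be measured. The group $\Gamma_{\fkn^2}$ is the kernel of the surjective homomorphism $\Gamma_\fkn\to\fkn/\fkn^2$ given by $(h,g)\mapsto hg-1$. The stabilizer of $x$ in $\Gamma_\fkn$ consists of the pairs $(1+a,(1+b)^{-1})$ with $ax=xb$. Hence the usual superclass of $1+x$ splits into
$$\big[\fkn:\fkn^2+\{a-b\ \mid\ ax=xb\}\big]$$
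superclasses for $\fkn^2$. In $U_{2m}(\FF_q)$, take $x=e_{12}+e_{34}+\cdots+e_{2m-1,2m}$. The equation $ax=xb$ forces $a_{2i,2i+1}=b_{2i,2i+1}=0$, and it has the solutions $(a,b)=(e_{2i-1,2i},0)$. This one superclass therefore splits into $q^{m-1}$ pieces.

\subsubsection*{Example 3: The new factors}

Let $\fkn$ have as a basis the words $u,y,uy,yu,uyu$, all other words in $u$ and $y$ being zero. Let $I=\fkn^2$, and let $\lambda$ be the coefficient of $uyu$. Then $\fkz=\fkh=\fkt$ is spanned by the four words containing $y$. So $d=1$, and we may take $\omega=\theta_\lambda$. For $x=x_0=y$ we find $\ell=0$ and $Q(a,b)=-t^2$, where $t$ is the coefficient of $u$ in $a$. Thus
$$\chi^{\lambda,\omega}(1+y)=\sum_{t\in\FF_q}\theta(-t^2),$$
which has absolute value $\sqrt q$ for odd $q$. So odd ranks $r$ do occur.

The factor $\omega$ is needed as well. If $\fkn=t\FF_2[t]/(t^3)$, then $G$ is cyclic of order $4$ and the $\fkn^2$-superclasses are single elements. The character values $\pm\sqrt{-1}$ come from $\omega$.

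\section{Sharpness}

This section shows that arbitrary exponential sums appear just outside the range of Theorem \ref{Main} and Corollary \ref{Irreducibles}. For $f_0,f_1,\ldots,f_l\in\FF_q[t_1,\ldots,t_k]$, let
$$S=\sum_{\substack{t\in\FF_q^k\\ f_1(t)=\cdots=f_l(t)=0}}\theta(f_0(t)).$$

\begin{theorem}\label{Universal}
For every such sum $S$, and in each of the following cases, there are an algebra group $G=1+\fkn$, a character $\chi$, an element $z\in G$ and an integer $\kappa\geq0$ with $\chi(z)/\chi(1)=q^{-\kappa}S$.
\begin{enumerate}
\item[(a)] $G$ is the pattern group of a poset with no $8$-chain, and $\chi$ is irreducible.
\item[(b)] $\fkn^5=0$, and $\chi$ is irreducible.
\item[(c)] $G$ is a pattern group, and $\chi$ is an $\fkn^j$-supercharacter, for any prescribed $j\geq3$.
\item[(d)] $G=U_n(\FF_q)$ for some $n$, and $\chi$ is irreducible.
\end{enumerate}
For fixed $q$, these data are constructed in polynomial time from arithmetic circuits for the $f_i$.
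\end{theorem}

\subsection{A family of irreducible characters}

Let $\cP$ be obtained by stacking three posets $\cP_-<\cP_0<\cP_+$, so that the matrices in $G=U_\cP=1+\fkn$ have a $3\times3$ block form. Let $\fkm$ be the ideal of matrices whose diagonal blocks vanish, and let $\fkc\subseteq\fkm$ be the ideal supported on the corner block $\cP_-\times\cP_+$. Then $\fkm^2\subseteq\fkc$, and $G=D\ltimes(1+\fkm)$ with $D=U_{\cP_-}\times U_{\cP_0}\times U_{\cP_+}$.

Label each $i\in\cP_-\cup\cP_+$ with a row vector $\xi_i$ and a column vector $v_i$, both indexed by $\cP_0$. Define $x\in\fkm$ by giving it a zero corner block, the rows $x_{i,\cP_0}=\xi_i$ for $i\in\cP_-$, and the columns $x_{\cP_0,i}=v_i$ for $i\in\cP_+$. Define $\lambda\in\fkn^*$ by
$$\lambda(y)=\sum_{i\in\cP_-}y_{i,\cP_0}\,v_i+\sum_{i\in\cP_+}\xi_i\,y_{\cP_0,i}.$$
Since $\lambda(\fkc)=0$, the function $\theta_\lambda$ is a linear character of $1+\fkm$. Extend it to its inertia group by making it trivial on its stabilizer in $D$, and induce to $G$. By the Clifford correspondence the result is an irreducible character $\varphi$. Its kernel contains $1+\fkc$, and by Lemma \ref{Inertia} its degree is a power of $q$ that can be computed by linear algebra.

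\begin{lemma}\label{Sandwich}
Let $Y$ be the set of $g\in U_{\cP_0}$ such that
$$\xi_j\,g\,v_i=0\ \text{ for all $i<j$ in $\cP_-$},\qquad \xi_j\,g^{-1}v_i=0\ \text{ for all $i<j$ in $\cP_+$}.$$
Then
$$\frac{\varphi(1+x)}{\varphi(1)}=\frac1{|U_{\cP_0}|}\sum_{g\in Y}\theta\Big(\sum_{i\in\cP_-}\xi_i\,g\,v_i+\sum_{i\in\cP_+}\xi_i\,g^{-1}v_i\Big).$$
\end{lemma}
\begin{proof}
On $1+\fkm$, the function $\varphi/\varphi(1)$ is the average of the $D$-conjugates of $\theta_\lambda$. For $\delta=(h^{-1},g,h')\in D$,
$$\lambda(x^\delta)=\sum_{i\leq j\text{ in }\cP_-}h_{ij}\,\xi_j\,g\,v_i+\sum_{i\leq j\text{ in }\cP_+}h'_{ij}\,\xi_j\,g^{-1}v_i.$$
The entries $h_{ij}$ and $h'_{ij}$ with $i<j$ range independently over $\FF_q$, and averaging over them imposes the equations of $Y$. The diagonal entries equal $1$ and give the remaining terms.
\end{proof}

We call an element labelled $(\xi,0)$ ``the row $\xi$'', and an element labelled $(0,v)$ ``the column $v$''. Thus each column lying below a row imposes one equation, on $g$ in the case of $\cP_-$ and on $g^{-1}$ in the case of $\cP_+$.

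\subsection{Proof of Theorem \ref{Universal}}

Introduce a new variable for each gate of the circuits, and extra copies of variables where necessary. The new variables are determined by the old ones, so $S$ does not change. We may thus assume that $f_0=t_1$, and that every equation is either a linear equation $\alpha_0+\alpha_1t_1+\cdots+\alpha_kt_k=0$ or a product equation $t_a=t_bt_c$ with $b\neq c$.

Let $\cQ$ be the poset with elements $0,1,\ldots,k$ and one further element $w$ for each product equation. Its relations are $0<a$ for $1\leq a\leq k$, and $0<b<w$ when $w$ belongs to the equation $t_a=t_bt_c$. Let $e_i$ ($i\in\cQ$) be the standard column vectors. Consider the following equations on $g\in U_\cQ$, where the first is imposed for each linear equation and the other three for each product equation:
\begin{gather}
e_0^{\mathsf T}g\,(\alpha_0e_0+\cdots+\alpha_ke_k)=0,\qquad e_0^{\mathsf T}g\,e_w=0,\qquad (e_0+e_b)^{\mathsf T}g\,(e_w-e_c)=0,\label{Lower}\\
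e_0^{\mathsf T}g^{-1}(e_w+e_a)=0.\label{Upper}
\end{gather}
Put $t_a=g_{0a}$. Then (\ref{Lower}) says that $t$ satisfies the linear equations, and that the other entries of $g$ are $g_{0w}=0$ and $g_{bw}=t_c$. Given this, $(g^{-1})_{0w}=t_bt_c$ and $(g^{-1})_{0a}=-t_a$, so (\ref{Upper}) is the product equation. Hence $S$ is the sum of $\theta(e_0^{\mathsf T}g\,e_1)$ over the solutions $g\in U_\cQ$ of (\ref{Lower}) and (\ref{Upper}).

\medskip\noindent(a) Take $\cP_0=\cQ$. Let $\cP_-$ be a disjoint union of $2$-chains, one for each equation in (\ref{Lower}), with its column below its row, together with an isolated element labelled $(e_0^{\mathsf T},e_1)$. Let $\cP_+$ be the corresponding union of $2$-chains for (\ref{Upper}). Lemma \ref{Sandwich} gives $\varphi(1+x)/\varphi(1)=S/|U_\cQ|$. A chain in $\cP$ has at most $2+3+2=7$ elements.

\medskip\noindent(b) In the poset of (a), every $6$-chain begins in $\cP_-$ and ends in $\cP_+$. So $\fkn^5\subseteq\fkc$, and $\varphi$ is an irreducible character of $1+\fkn/\fkc$, where $(\fkn/\fkc)^5=0$.

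\medskip\noindent(c) In the poset of (a), none of $\cP_-$, $\cP_0$, $\cP_+$ contains a $4$-chain, so $\fkn^j\subseteq\fkn^3\subseteq\fkm$. For $n\in1+\fkn^j$ we therefore have $nx^g\equiv x^g\pmod\fkc$. Thus $\varphi$ is constant on the $\fkn^j$-superclass of $1+x$. By (\ref{Averaging}), an $\fkn^j$-supercharacter $\chi$ containing $\varphi$ satisfies $\chi(1+x)/\chi(1)=S/|U_\cQ|$.

\medskip\noindent(d) Now $\cP_-$, $\cP_0$ and $\cP_+$ must be chains, so different equations interact. We avoid this by giving each equation its own copy of $g$.

Fix a linear extension of $\cQ$, so that $U_\cQ\subseteq U_{|\cQ|}(\FF_q)$. This subgroup is cut out by equations $e_i^{\mathsf T}g\,e_j=0$. List these equations together with those of (\ref{Lower}) as
$$\xi^{(s)}g\,v^{(s)}=0,\qquad 1\leq s\leq m.$$
Let $\cP_0$ be a chain made of $m+1$ consecutive copies of the linear extension, numbered $0,\ldots,m$ from the bottom. Write $g\in U_{\cP_0}$ in blocks $g_{st}$, for $0\leq s\leq t\leq m$. For a row or column vector $v$ indexed by $\cQ$, let $v[s]$ be $v$ placed in the $s$th copy, and let $\Delta v=v[0]+\cdots+v[m]$.

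For $s\geq 1$, let $\Sigma_s$ be the chain that consists, from bottom to top, of
$$\text{all rows } e_i^{\mathsf T}[s];\qquad\text{the column } v^{(s)}[s];\qquad\text{the row }\xi^{(s)}[s];\qquad\text{all columns } e_i[s].$$
Define $\Sigma_0$ in the same way, but with the two middle elements replaced by one element labelled $(e_0^{\mathsf T}[0],e_1[0])$. Let $\cP_-$ be the chain $\Sigma_m<\cdots<\Sigma_1<\Sigma_0$. For $s<t$, the equations between $\Sigma_t$ and $\Sigma_s$ say exactly that $g_{st}=0$. For $s\geq1$, the only equation inside $\Sigma_s$ is $\xi^{(s)}g_{ss}v^{(s)}=0$. There is none inside $\Sigma_0$.

Let $\cP_+$ be the chain that consists, from bottom to top, of
\begin{gather*}
\text{the columns }\Delta(e_w+e_a)\text{ from (\ref{Upper})};\qquad\text{the row } e_0^{\mathsf T}[0];\\
\text{all columns }\Delta e_i;\qquad\text{all rows } e_i^{\mathsf T}[0]-e_i^{\mathsf T}[s].
\end{gather*}
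For block diagonal $g$, its equations say exactly that $g_{00}$ satisfies (\ref{Upper}) and that $g_{ss}^{-1}=g_{00}^{-1}$ for all $s$.

So $Y$ consists of the block diagonal matrices whose blocks all equal one solution $g_{00}\in U_\cQ$ of (\ref{Lower}) and (\ref{Upper}). Lemma \ref{Sandwich} gives $\varphi(1+x)/\varphi(1)=S/|U_{\cP_0}|$, and $\cP$ is a chain.

In all four cases the posets and their labels have polynomial size and are written down directly from the circuits.\qed

\subsection{Consequences}

For instance, Kloosterman sums and the numbers of points of affine elliptic curves are, up to powers of $q$, values of irreducible characters of unitriangular groups. In the next statement, $\chi$ and $z$ are specified by the labelled poset used to construct them.

\begin{corollary}
Fix $q$. In each of the four cases of Theorem \ref{Universal},
\begin{enumerate}
\item[(a)] some nonzero ratio $\chi(z)/\chi(1)$ has an absolute value that is not a power of $\sqrt q$, so no formula of the shape (\ref{Shape}) holds;
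\item[(b)] computing $\chi(z)/\chi(1)$ is $\#\mathrm P$-hard, and deciding whether $\chi(z)\neq0$ is $\mathrm{NP}$-hard.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $f_0=0$, so that $S$ counts solutions. For (a), the equation $t_1t_2=0$ gives $S=2q-1$. For (b), take a Boolean formula in conjunctive normal form. Impose $t_i^2=t_i$ for each variable. For each clause, set to zero the product of the factors $1-t_i$ for its positive literals and $t_i$ for its negative literals. Then $S$ is the number of satisfying assignments. Computing this number is $\#\mathrm P$-hard \cite{Va}, and deciding whether it is nonzero is the satisfiability problem.
\end{proof}

\noindent\textbf{Remark.} Sharpness here refers to the power of $\fkn$, the length of chains, and the nilpotency index. We do not claim that the quadratic ideals are the only ideals whose supercharacters have a closed formula.

\begin{thebibliography}{99}

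\bibitem{An} C. Andr\'e, Basic characters of the unitriangular group, \emph{J. Algebra} \textbf{175} (1995), 287--319.

\bibitem{AN} C. Andr\'e and A. Nicol\'as, Supercharacters of the adjoint group of a finite radical ring, \emph{J. Group Theory} \textbf{11} (2008), 709--746.

\bibitem{Ad} S. Andrews, Supercharacter theories constructed by the method of little groups, arXiv:1405.5479.

\bibitem{DI} P. Diaconis and I. M. Isaacs, Supercharacters and superclasses for algebra groups, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2359--2392.

\bibitem{DT} P. Diaconis and N. Thiem, Supercharacter formulas for pattern groups, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 3501--3533; arXiv:math/0610161.

\bibitem{HP} Z. Halasi and P. P. P\'alfy, The number of conjugacy classes in pattern groups is not a polynomial function, \emph{J. Group Theory} \textbf{14} (2011), 841--854.

\bibitem{IPP} C. Ikenmeyer, I. Pak and G. Panova, Positivity of the symmetric group characters is as hard as the polynomial time hierarchy, arXiv:2207.05423.

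\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Ma} E. Marberg, Iterative character constructions for algebra groups, arXiv:1012.2191.

\bibitem{NW} C. Nien and C. Wu, Associated representations of finite pattern groups, arXiv:2601.11278.

\bibitem{PS} I. Pak and A. Soffer, On Higman's $k(U_n(\FF_q))$ conjecture, preprint, 2015.

\bibitem{Sa} J. Sangroniz, Characters of algebra groups and unitriangular groups, in \emph{Finite Groups 2003}, de Gruyter, 2004, 335--349.

\bibitem{Va} L. Valiant, The complexity of enumeration and reliability problems, \emph{SIAM J. Comput.} \textbf{8} (1979), 410--421.

\bibitem{Ya} N. Yan, \emph{Representation theory of the finite unipotent linear groups}, Ph.D. thesis, University of Pennsylvania, 2001.

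\end{thebibliography}

\end{document}
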